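\documentclass{amsart}

\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mid}{\mathrm{M}_{\mathrm{id}}}
\newcommand{\qd}{{[1]}}
\newcommand{\indik}{\mathbbm{1}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

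\begin{document}

\title[A cyclic vector for Sturm--Liouville operators]{A cyclic vector for Sturm--Liouville operators with measure-valued coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the spectral transformation theorem of Eckhardt and Teschl for Sturm--Liouville operators whose three coefficients are measures. It includes the multi-valued case and the formula for the spectral measure in terms of the singular Weyl--Titchmarsh--Kodaira function. The proof rests on one explicit cyclic vector whose transform has no real zeros. The same idea yields the matrix-valued transformation.
\end{abstract}

\maketitle

\section{Introduction}

Eigenfunction expansions for the Sturm--Liouville equation
\begin{equation}\label{eq:SL}
 \frac{d}{d\varrho}\left(-\frac{du}{d\varsigma}+\int u\,d\chi\right)=zu
\end{equation}
on an interval $(a,b)$ with two singular endpoints require in general a matrix-valued spectral measure. It has been known since Kodaira \cite{kod} and Kac \cite{kac} that a scalar measure suffices if some solution $\phi_z$ is entire in $z$ and lies in the domain of the operator near $a$. For Schr\"odinger operators the modern form of this theory is due to Gesztesy and Zinchenko \cite{gz} and to Kostenko, Sakhnovich and Teschl \cite{kst}. Eckhardt and Teschl \cite{et} extended it to the case when $\varrho$, $\varsigma$ and $\chi$ are measures, where a self-adjoint realization $S$ of \eqref{eq:SL} may be multi-valued. Their central result \cite[Theorem~10.3, with Theorem~9.2 and Lemmas~10.1, 10.2]{et} says that the singular Weyl--Titchmarsh--Kodaira function $m$ determines a measure $\mu$ by Stieltjes inversion, and that
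\[
 \hat f(\lambda)=\int_a^b\phi_\lambda f\,d\varrho
\]
carries the operator part of $S$ unitarily onto multiplication by $\lambda$ in $L^2(\mu)$. Our purpose is to give a simpler proof of this result, which is Theorem~\ref{thm:main} below.

The proof in \cite{et} follows \cite{kst}. It first develops the minimal and maximal relations, their multi-valued parts, the deficiency indices and the Green function. The measure is then obtained piece by piece from the Stieltjes--Liv\v{s}ic formula, with an extra argument at the real zeros of $\hat f$. Finally one checks in turn that the candidate for the inverse transform is bounded, that its range is orthogonal to the multi-valued part, that it is a left inverse, and that the transform is onto.

A second approach is Krein's method of directing functionals \cite{krein}, \cite{ag}, which was extended to relations by Langer and Textorius \cite{lt}. Fulton, Langer and Luger \cite{fll} applied it to classical coefficients with a limit-point endpoint $a$, and theirs is the work closest to ours. They verify Krein's axioms by means of the Green functions and spectra of auxiliary operators on subintervals, and then quote his general theorem. This gives the existence of a spectral measure, but not its relation to $m$.

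Our observation is that the single function
\[
 e=\indik_{(a,c)}\,\phi_{-\I}
\]
makes these constructions unnecessary. Its transform $\hat e$ has no real zeros, and therefore the spectral measure and the inverse transform can be written down globally:
\begin{equation}\label{eq:idea}
 \mu=|\hat e|^{-2}E_{e,e},\qquad \G g=(g/\hat e)(S)\,e,
\end{equation}
where $E$ is the spectral resolution of $S$. By the spectral theorem, $\G$ is an isometry, its range is orthogonal to the multi-valued part, and it intertwines multiplication with $S$. The only thing left to check is that $\G\hat f$ equals $f$ modulo the multi-valued part. One Wronskian identity at $c$ then expresses $m$ through the Borel transform of $E_{e,e}$. We need no minimal relation, deficiency indices, Green function or auxiliary operators, and we never determine the multi-valued part. No result of \cite{et} is used, nor is Krein's theorem.

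Several ingredients are known, although we prove them here. Lemma~\ref{lem:krein} is the differentiation argument behind Krein's method (compare also Putnam \cite{put}), and $e$ is a gauge in Krein's terminology. The function $\hat e$ is a reproducing kernel of a de Branges space, and Lemma~\ref{lem:zeros} is a form of the Hermite--Biehler inequality; see \cite{dB} and \cite[Section~3]{eck}. The difference quotient in \eqref{eq:diff} is taken from the proof of \cite[Theorem~4.1]{kst}. What we believe to be new is the derivation of the whole theorem from \eqref{eq:idea} and \eqref{eq:m}.

The proof is complete at the end of Section~\ref{sec:ST}. In Section~\ref{sec:ST2} we apply the same idea to the matrix-valued transformation of \cite[Section~11]{et}.

\section{Notation}

A star denotes complex conjugation of numbers and functions, and the adjoint of matrices and relations. An integral $\int_\alpha^\beta$ is taken over $[\alpha,\beta)\cap(a,b)$. For left-continuous functions $F$, $G$ which are locally of bounded variation, integration by parts \cite[Theorem~21.67]{hs} reads
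\begin{equation}\label{eq:prod}
 d(FG)=F\,dG+G(\,\cdot\,+)\,dF.
\end{equation}
Here $G(\,\cdot\,+)$ may be replaced by $G$ if $F$ and $G$ have no common jump. A subscript $c$, as in $L^2_c$, indicates compact support.

We use the spectral theorem in the following form (see \cite{arens} and \cite[Chapter~3]{te}). Let $S$ be a self-adjoint linear relation in a Hilbert space and let $P$ be the orthogonal projection onto $\D=\overline{\dom(S)}=\mul(S)^\perp$. Then
\begin{equation}\label{eq:oppart}
 S=\{(u,f)\,|\,u\in\dom(S_\D),\ Pf=S_\D u\}
\end{equation}
for a self-adjoint operator $S_\D$ in $\D$. We extend its spectral resolution $E$ by zero to $\D^\perp$, so that $E(\R)=P$, and put $E_{f,g}=\spr{E(\,\cdot\,)f}{g}$. For each vector $f$, the map
\[
 F\mapsto F(S)f=\int_\R F\,dE\,f
\]
is an isometry from $L^2(E_{f,f})$ into $\D$, and $E(\Delta)F(S)f=(\indik_\Delta F)(S)f$ for Borel sets $\Delta$. For $z$ in the resolvent set $\rho(S)$ we have $R_z=(S-z)^{-1}=\int_\R(\lambda-z)^{-1}dE(\lambda)$.

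Finally, the classical Stieltjes inversion formula \cite[Chapter~3]{te} states that
\begin{equation}\label{eq:stieltjes}
 \mu((\lambda_1,\lambda_2])=\lim_{\delta\downarrow0}\,\lim_{\varepsilon\downarrow0}\frac1\pi\int_{\lambda_1+\delta}^{\lambda_2+\delta}\im m(\lambda+\I\varepsilon)\,d\lambda,\qquad \lambda_1<\lambda_2,
\end{equation}
whenever $m(z)=\int_\R(\lambda-z)^{-1}d\mu(\lambda)$ for a finite non-negative measure $\mu$.

\section{Sturm--Liouville relations}

In this section we describe the setting of \cite{et} and prove the elementary facts which we need. Let $\varrho$, $\varsigma$, $\chi$ be locally finite real Borel measures on $(a,b)$ with $\supp(\varsigma)=(a,b)$. The set $\D_\tau$ consists of the left-continuous functions $u$ for which
\[
 du=u^\qd d\varsigma,\qquad du^\qd=u\,d\chi-\tau u\,d\varrho
\]
with a left-continuous function $u^\qd$ and some $\tau u\in L^1_{\mathrm{loc}}(\varrho)$. Our standing assumptions are those of \cite[Hypothesis~3.7]{et}.

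\begin{hypothesis}\label{hyp:coef}
The coefficients satisfy the following conditions.
\begin{enumerate}
\item[(i)] $\varrho$ is non-negative, and no atom of $\varsigma$ is an atom of $\varrho$ or of $\chi$.
\item[(ii)] $\supp(\varrho)$ contains at least two points.
\item[(iii)] Let $(\alpha,\beta)$ be a gap, that is, an interval disjoint from $\supp(\varrho)$ with endpoints in $\supp(\varrho)$. Then each $u\in\D_\tau$ with $u(\alpha-)=u(\beta+)=0$ vanishes on $(\alpha,\beta)$.
\end{enumerate}
\end{hypothesis}

Put $W(u,v)=uv^\qd-u^\qd v$. By (i) and \eqref{eq:prod} we have
$d(uv^\qd)=u^\qd v^\qd d\varsigma+uv\,d\chi-u\,\tau v\,d\varrho$, which gives the Lagrange identity
\begin{equation}\label{eq:lagrange}
 dW(u,v)=(v\,\tau u-u\,\tau v)\,d\varrho.
\end{equation}
Cramer's rule reads
\begin{equation}\label{eq:cramer}
 W(v,w)\begin{pmatrix}u\\u^\qd\end{pmatrix}
 =W(u,w)\begin{pmatrix}v\\v^\qd\end{pmatrix}+W(v,u)\begin{pmatrix}w\\w^\qd\end{pmatrix},
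\end{equation}
and it implies the Pl\"ucker identity
\begin{equation}\label{eq:pluecker}
 W(v,w)W(u,y)=W(u,w)W(v,y)+W(v,u)W(w,y).
\end{equation}

A function $u\in\D_\tau$ \emph{lies in $\Tmax$ near $a$} if $u$ and $\tau u$ are square integrable with respect to $\varrho$ on $(a,c)$ for all $c\in(a,b)$. For two such functions the limit $W(u,v)(a)$ exists by \eqref{eq:lagrange}. The endpoint $a$ is \emph{limit-circle} if all solutions of $\tau u=0$ lie in $\Tmax$ near $a$, and \emph{limit-point} otherwise. In the limit-circle case a \emph{boundary condition} at $a$ has the form
\[
 W(u,v^*)(a)=0,
\]
where $v$ lies in $\Tmax$ near $a$, $W(v,v^*)(a)=0$, and $W(w,v^*)(a)\neq0$ for some $w$ in $\Tmax$ near $a$. The same definitions apply at $b$.

Fix a boundary condition at each limit-circle endpoint. A function \emph{lies in $S$ near an endpoint} if it lies in $\Tmax$ near that endpoint and satisfies the boundary condition there, if any. Throughout, $S$ is a self-adjoint relation in $L^2(\varrho)$ with separated boundary conditions, that is,
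\begin{equation}\label{eq:S}
 S=\{(u,\tau u)\,|\,u\in\D_\tau\text{ lies in $S$ near $a$ and near $b$}\}.
\end{equation}
The next lemma is all we need to know about the endpoints. Its second half adapts the familiar use of Wronskians as coordinates at a singular endpoint (cf.\ \cite{ful}).

\begin{lemma}\label{lem:bc}
If $u$ and $y$ lie in $S$ near $a$, then $W(u,y)(a)=0$, and $u^*$ lies in $S$ near $a$. The same is true at $b$.
\end{lemma}

\begin{proof}
In the limit-circle case, the first claim follows from \eqref{eq:pluecker} with $v^*$ in place of $v$. Taking $y=v$ and conjugating gives the second.

In the limit-point case the second claim is clear. If the first fails, there are $v$, $w$ in $\Tmax$ near $a$ with $W(v,w)(a)=2$. Choose $c$ such that $|W(v,w)|\ge1$ on $(a,c]$ and
$\int_a^c(|v|+|w|)(|\tau v|+|\tau w|)\,d\varrho\le\frac12$.
Let $\tau u=0$ and $N=|W(u,v)|+|W(u,w)|$. Then $|u|\le (|v|+|w|)N$ on $(a,c]$ by \eqref{eq:cramer}, and so \eqref{eq:lagrange} gives
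\[
 N(x)\le N(c)+\frac12\sup_{[x,c]}N,\qquad x\in(a,c].
\]
As $N$ is locally bounded, it follows that $N\le2N(c)$ on $(a,c]$. Hence every solution $u$ is square integrable near $a$, a contradiction.
\end{proof}

Part of the data in both theorems below is a \emph{real entire fundamental system}, which we now fix. It consists of solutions $\theta_z$, $\phi_z$ of $(\tau-z)u=0$ with $W(\theta_z,\phi_z)=1$, such that $\theta_z(x)$, $\theta_z^\qd(x)$, $\phi_z(x)$, $\phi_z^\qd(x)$ are entire in $z$ and real for real $z$. By \eqref{eq:cramer}, each $u\in\D_\tau$ satisfies
\begin{equation}\label{eq:coord}
 u=W(u,\phi_z)\,\theta_z+W(\theta_z,u)\,\phi_z,
\end{equation}
and likewise for $u^\qd$. By \eqref{eq:lagrange}, the two coefficients are constant on every interval on which $(\tau-z)u=0$.

\begin{lemma}\label{lem:nonzero}
A solution of $(\tau-z)u=0$ which vanishes $\varrho$-almost everywhere is trivial.
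\end{lemma}

\begin{proof}
If there is no gap, then $\supp(\varrho)$ contains an open interval, on which $u$ vanishes by left-continuity. If $(\alpha,\beta)$ is a gap, then each of its endpoints is either an atom of $\varrho$, where $u$ is continuous and zero, or a limit of zeros of $u$ from outside the gap. Thus $u(\alpha-)=u(\beta+)=0$, and $u$ again vanishes on an open interval. Since $\varsigma$ has full support, $u^\qd$ vanishes at some point of this interval. Hence both coefficients in \eqref{eq:coord} are zero.
\end{proof}

\begin{lemma}\label{lem:voc}
If $h\in L^2(\varrho)$ vanishes near $b$, then
\[
 u(x)=\phi_z(x)\int_x^b\theta_z h\,d\varrho-\theta_z(x)\int_x^b\phi_z h\,d\varrho
\]
belongs to $\D_\tau$ and satisfies $(\tau-z)u=h$ and $W(u,\phi_z)(x)=-\int_x^b\phi_zh\,d\varrho$.
\end{lemma}

\begin{proof}
Write $u=A\theta_z+B\phi_z$, where $dA=\phi_zh\,d\varrho$ and $dB=-\theta_zh\,d\varrho$. By \eqref{eq:prod} we get $u^\qd=A\theta_z^\qd+B\phi_z^\qd$, and hence $W(u,\phi_z)=A$. Since $\theta_z$ and $\phi_z$ are continuous $\varrho$-almost everywhere, a second application gives
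\[
 du^\qd=u\,(d\chi-z\,d\varrho)-W(\theta_z,\phi_z)(\,\cdot\,+)\,h\,d\varrho=u\,d\chi-(zu+h)\,d\varrho.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:entire}
Let $u_z$ stand for $\theta_z$ or $\phi_z$ and let $a\le\alpha<\beta<b$, where $\alpha=a$ is allowed only if all $u_z$ lie in $S$ near $a$. Then $\int_\alpha^\beta|u_z|^2d\varrho$ is locally bounded in $z$, and $\int_\alpha^\beta u_zf\,d\varrho$ is entire for each $f\in L^2(\varrho)$.
\end{lemma}

\begin{proof}
We have
\[
 2\I\im(z)\int_\alpha^\beta|u_z|^2d\varrho=W(u_z,u_z^*)(\beta)-W(u_z,u_z^*)(\alpha),
\]
where the last term is zero if $\alpha=a$. The right-hand side is smooth in $(\re z,\im z)$ and vanishes on $\R$, so it is $O(|\im z|)$ on bounded sets. This proves the bound for non-real $z$, and Fatou's lemma extends it to real $z$. The second claim now follows from Cauchy's formula for $u_z(x)$ and Fubini's theorem.
\end{proof}

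\begin{remark}
The following is not used later, but confirms that the setting is that of \cite{et}. The estimate in Lemma~\ref{lem:bc}, applied to $\tau-z$, shows that the classification of the endpoints is the same for all spectral parameters. Moreover, if one endpoint, say $b$, is limit-point, then every self-adjoint relation $S$ consisting of pairs $(u,\tau u)$ has the form \eqref{eq:S}.

Indeed, by $S=S^*$, a function $u$ in $\Tmax$ near both endpoints belongs to $S$ exactly when $W(u,v^*)(a)=0$ for all $v$ in $S$. These conditions are void if $a$ is limit-point. Otherwise they are not all void, for then $S$ would contain two functions equal to $\theta_0$ and $\phi_0$ near $a$ (Lemmas~\ref{lem:nonzero} and \ref{lem:voc}), whose Wronskian at $a$ is one. Any one of them which is not void is a boundary condition, and it implies the others by Lemma~\ref{lem:bc}.
\end{remark}

\section{A cyclic vector}

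In this section and the next we work under \cite[Hypothesis~9.1]{et}.

\begin{hypothesis}\label{hyp:phi}
For every $z\in\C$ the solution $\phi_z$ lies in $S$ near $a$.
\end{hypothesis}

For $f\in L^2(\varrho)$ vanishing near $b$, the transform
\[
 \hat f(z)=\int_a^b\phi_zf\,d\varrho
\]
is then entire by Lemma~\ref{lem:entire}. If $u$ lies in $S$ near $a$, then \eqref{eq:lagrange} and Lemma~\ref{lem:bc} give
\begin{equation}\label{eq:green}
 W(u,\phi_\zeta)(x)=\int_a^x\phi_\zeta\,(\tau-\zeta)u\,d\varrho,\qquad x\in(a,b),\ \zeta\in\C.
\end{equation}
By Lemma~\ref{lem:nonzero} we can fix $c\in(a,b)$ such that
\[
 e=\indik_{(a,c)}\,\phi_{-\I}
\]
is a non-zero element of $L^2(\varrho)$. Two special cases of \eqref{eq:green} are
\begin{equation}\label{eq:ehat}
 W(\phi_z,\phi_{-\I})(c)=(z+\I)\,\hat e(z),\qquad W(\phi_z,\phi_{\I})(c)=(z-\I)\,\hat e(z^*)^*.
\end{equation}

\begin{lemma}\label{lem:zeros}
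The function $\hat e$ has no zeros in the closed upper half-plane.
\end{lemma}

\begin{proof}
If $\hat e(z)=0$, then by \eqref{eq:ehat} there is a $\kappa\in\C$ with $\phi_{-\I}(c)=\kappa\phi_z(c)$ and $\phi_{-\I}^\qd(c)=\kappa\phi_z^\qd(c)$. Hence
\[
 -2\I\|e\|^2=W(\phi_{-\I},\phi_{-\I}^*)(c)=|\kappa|^2W(\phi_z,\phi_z^*)(c)=2\I\im(z)|\kappa|^2\int_a^c|\phi_z|^2d\varrho,
\]
which forces $\im(z)<0$.
\end{proof}

The next lemma holds for any self-adjoint relation. It allows us to substitute $S$ for the spectral parameter.

\begin{lemma}\label{lem:krein}
Let $f_1,\dots,f_n$ be vectors and $F_1,\dots,F_n\in C^1(\R)$. If $\sum_jF_j(\lambda)f_j$ belongs to $\ran(S-\lambda)$ for every $\lambda\in\R$, then $\sum_j(\indik_JF_j)(S)f_j=0$ for every bounded interval $J$.
\end{lemma}

\begin{proof}
Call the last sum $h$ and fix $\lambda\in\R$. By \eqref{eq:oppart} there is a $u$ with $\sum_jF_j(\lambda)Pf_j=(S_\D-\lambda)u$. The functions $Q_j(t)=\indik_J(t)\frac{F_j(t)-F_j(\lambda)}{t-\lambda}$, with $Q_j(\lambda)=0$, are bounded, and
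\[
 h=(S_\D-\lambda)v_\lambda,\qquad v_\lambda=E(J)u+\sum_jQ_j(S)f_j.
\]
Thus $E_{h,h}([\lambda-\varepsilon,\lambda+\varepsilon])\le\varepsilon^2\|v_\lambda\|^2$ for all $\varepsilon>0$. So the distribution function of $E_{h,h}$ has derivative zero at every point, and $\|h\|^2=E_{h,h}(\R)=0$.
\end{proof}

We can now show that $Pe$ is a cyclic vector for $S_\D$, and compute the coordinates of $f$ with respect to it.

\begin{proposition}\label{prop:cyclic}
For every $f\in L^2_c(\varrho)$ and every bounded interval $J$ we have
\[
 E(J)f=(\indik_J\hat f/\hat e)(S)\,e.
\]
\end{proposition}

\begin{proof}
Fix $\lambda\in\R$ and put $\kappa=\hat f(\lambda)/\hat e(\lambda)$ and $h=f-\kappa e$, so that $\hat h(\lambda)=0$. By Lemma~\ref{lem:krein} it suffices to show that $h\in\ran(S-\lambda)$.

Let $u$ be the solution of $(\tau-\lambda)u=h$ from Lemma~\ref{lem:voc}; it vanishes near $b$. Near $a$ we have $h=-\kappa\phi_{-\I}$, and hence
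\[
 y=u-\frac{\kappa}{\lambda+\I}\,\phi_{-\I}
\]
solves $(\tau-\lambda)y=0$ there. Since $W(y,\phi_\lambda)(a)=-\hat h(\lambda)=0$, it follows from \eqref{eq:coord} that $y$ is a multiple of $\phi_\lambda$ near $a$. Therefore $u$ lies in $S$ near both endpoints.
\end{proof}

\section{Spectral transformation}\label{sec:ST}

We come to the theorem of Eckhardt and Teschl. By $\Mid$ we denote the maximal operator of multiplication by the independent variable.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp:coef} and \ref{hyp:phi}.
\begin{enumerate}
\item[(i)] For each $z\in\rho(S)$ there is exactly one $m(z)\in\C$ such that $\psi_z=\theta_z+m(z)\phi_z$ lies in $S$ near $b$. The function $m$ is analytic on $\rho(S)$ and $m(z^*)=m(z)^*$.
\item[(ii)] With this $m$, formula \eqref{eq:stieltjes} defines a non-negative, locally finite Borel measure $\mu$ on $\R$.
\item[(iii)] There is a unitary operator $\F$ from $\D$ onto $L^2(\mu)$ such that
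\[
 \F Pf=\hat f,\qquad (\F^{-1}g)(x)=\int_\R\phi_\lambda(x)g(\lambda)\,d\mu(\lambda)
\]
for $f\in L^2_c(\varrho)$ and $g\in L^2_c(\mu)$. Moreover, $E_{f,h}=\hat f\,\hat h^*\mu$ for $f$, $h\in L^2_c(\varrho)$.
\item[(iv)] As a relation from $L^2(\varrho)$ into $L^2(\mu)$, the operator $\F$ has the adjoint $\F^*=\{(g,f)\,|\,\F^{-1}g-f\in\mul(S)\}$, and
\[
 S=\F^*\Mid\F.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We \emph{define} $\mu=|\hat e|^{-2}E_{e,e}$, which is locally finite by Lemma~\ref{lem:zeros}, and verify \eqref{eq:stieltjes} at the end.

\emph{The transformation.} By the spectral theorem, $\G g=(g/\hat e)(S)e$ is an isometry from $L^2(\mu)$ into $\D$ with
\begin{equation}\label{eq:intertwine}
 \G(\indik_\Delta g)=E(\Delta)\G g
\end{equation}
for all Borel sets $\Delta$. Proposition~\ref{prop:cyclic} says that $\G(\indik_J\hat f)=E(J)f$ for $f\in L^2_c(\varrho)$. Letting $J$ increase to $\R$, we get $\hat f\in L^2(\mu)$ and
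\[
 \G\hat f=Pf.
\]
Thus the range of $\G$ is dense in $\D$, so $\G$ is unitary, and $\F=\G^{-1}$ satisfies $\F Pf=\hat f$. If also $g\in L^2_c(\mu)$, then by Fubini's theorem and the bound in Lemma~\ref{lem:entire}
\[
 \spr{\G g}{f}=\spr{g}{\hat f}_\mu=\int_a^b\left(\int_\R\phi_\lambda(x)g(\lambda)\,d\mu(\lambda)\right)f(x)^*d\varrho(x),
\]
which is the formula for $\F^{-1}$. From \eqref{eq:intertwine} we read off $E_{f,h}=\hat f\,\hat h^*\mu$ and $S_\D=\G\Mid\F$. Finally, $(g,f)\in\F^*$ means that $\spr{u}{f}=\spr{u}{\G g}$ for all $u\in\D$, that is, $Pf=\G g$. In view of \eqref{eq:oppart}, this proves (iii) and (iv).

\emph{The function $m$.} Two admissible values of $m(z)$ differ by the Wronskian of the corresponding solutions, which is zero by Lemma~\ref{lem:bc}. For existence, let $z\in\rho(S)$ with $\hat e(z)\neq0$. Represent $R_ze$ by a function $u$ which lies in $S$ near both endpoints and satisfies $(\tau-z)u=e$. On $[c,b)$ the coefficients in \eqref{eq:coord} are constant, and the first one equals $\hat e(z)$ by \eqref{eq:green}. Hence, for a suitable number $m(z)$,
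\[
 u=\hat e(z)\psi_z\quad\text{and}\quad u^\qd=\hat e(z)\psi_z^\qd\quad\text{on }[c,b).
\]
In particular, $\psi_z$ lies in $S$ near $b$. Inserting this into \eqref{eq:green} at $x=c$, we obtain
\begin{equation}\label{eq:m}
 \hat e(z)\bigl(W(\theta_z,\phi_\zeta)(c)+m(z)W(\phi_z,\phi_\zeta)(c)\bigr)
 =\hat e(\zeta)+(z-\zeta)\int_a^c\phi_\zeta\,R_ze\,d\varrho.
\end{equation}
For $\zeta=-\I$ the coefficient of $m(z)$ is $(z+\I)\hat e(z)^2$ by \eqref{eq:ehat}. So by Lemma~\ref{lem:zeros}, $m$ exists and is analytic near each point of $\rho(S)$ in the closed upper half-plane. By Lemma~\ref{lem:bc}, $\psi_z^*=\theta_{z^*}+m(z)^*\phi_{z^*}$ lies in $S$ near $b$ as well, which gives the rest of (i).

\emph{The inversion formula.} For $\zeta=\I$ the integral in \eqref{eq:m} is $\spr{R_ze}{e}$. By \eqref{eq:ehat} we thus have, for non-real $z$ in a neighborhood of $\R$,
\[
 m(z)=q(z)\int_\R\frac{dE_{e,e}(\lambda)}{\lambda-z}+r(z),\qquad q(z)=\frac1{\hat e(z)\hat e(z^*)^*},
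\]
where $q$ and $r$ are analytic in this whole neighborhood. Since $\mu=qE_{e,e}$, we get for each bounded open interval $J$
\begin{equation}\label{eq:diff}
\begin{split}
 m(z)-\int_J\frac{d\mu(\lambda)}{\lambda-z}
 &=r(z)+q(z)\int_{\R\setminus J}\frac{dE_{e,e}(\lambda)}{\lambda-z}\\
 &\qquad+\int_J\frac{q(z)-q(\lambda)}{\lambda-z}\,dE_{e,e}(\lambda).
\end{split}
\end{equation}
The right-hand side is analytic across $J$, and it is real on $J$ because $m(z^*)=m(z)^*$. Hence it does not contribute to the limit in \eqref{eq:stieltjes} when $[\lambda_1,\lambda_2]\subset J$. The classical formula for the finite measure $\indik_J\mu$ now gives (ii).
\end{proof}

By continuity, the formulas in (iii) hold for all $f\in L^2(\varrho)$ and $g\in L^2(\mu)$ if the integrals are read as limits in the mean.

\begin{remark}
Conditions (ii) and (iii) of Hypothesis~\ref{hyp:coef} were used only to ensure $e\neq0$. Theorem~\ref{thm:main} therefore holds without them, as long as $\phi_{-\I}$ does not vanish $\varrho$-almost everywhere. This includes a single point mass at which $\phi_{-\I}$ is not zero, a case treated separately in \cite[Appendix~C]{et}.
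\end{remark}

\section{Spectral transformation II}\label{sec:ST2}

In this section we drop Hypothesis~\ref{hyp:phi} and cut off two solutions instead of one. Put $\Phi_z=(\theta_z,\phi_z)^\top$ and let now
\[
 \hat f(z)=\int_a^b\Phi_zf\,d\varrho\in\C^2,\qquad f\in L^2_c(\varrho).
\]

Let $z$ be non-real. The function representing $R_zf$ agrees with solutions $y_-$, $y_+$ of $(\tau-z)y=0$ near $a$ and $b$, respectively. By \eqref{eq:lagrange}, the Wronskians of $y_+-y_-$ with $\theta_z$ and $\phi_z$ are the components of $\hat f(z)$, and these are arbitrary by Lemma~\ref{lem:nonzero}. So the solutions in $S$ near $a$ and those in $S$ near $b$ together span all solutions. By Lemma~\ref{lem:bc} each of these two spaces is then one-dimensional. We choose generators $\psi_-=v_-^\top\Phi_z$ and $\psi_+=v_+^\top\Phi_z$, respectively, with $W(\psi_+,\psi_-)=1$, and set
\[
 M(z)=\frac12\bigl(v_+v_-^\top+v_-v_+^\top\bigr).
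\]
This matrix does not depend on the choice, and $M(z^*)=M(z)^*$ by Lemma~\ref{lem:bc}. If $\psi_\pm$ are multiples of $\theta_z\pm m_\pm\phi_z$, then
\[
 M=\frac1{m_-+m_+}\begin{pmatrix}-1&\frac12(m_--m_+)\\[1mm] \frac12(m_--m_+)&m_-m_+\end{pmatrix}
\]
is the Weyl--Titchmarsh--Kodaira matrix of \cite[Section~11]{et}. For an operator $S$, the following result is \cite[Theorem~11.2]{et}.

\begin{theorem}
Assume Hypothesis~\ref{hyp:coef}. Then \eqref{eq:stieltjes}, with $M$ in place of $m$, defines a non-negative matrix-valued measure $\Omega$. There is a unitary operator $\F$ from $\D$ onto $L^2(\Omega)$ such that $S=\F^*\Mid\F$ and
\[
 \F Pf=\hat f,\qquad (\F^{-1}g)(x)=\int_\R\Phi_\lambda(x)^\top d\Omega(\lambda)\,g(\lambda)
\]
for $f\in L^2_c(\varrho)$ and $g\in L^2_c(\Omega)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nonzero} there are $\alpha<\beta$ in $(a,b)$ such that $e_1=\indik_{[\alpha,\beta)}\theta_{-\I}$ and $e_2=\indik_{[\alpha,\beta)}\phi_{-\I}$ are linearly independent in $L^2(\varrho)$. We claim that the entire matrix $B$ with columns $\hat e_1$, $\hat e_2$ is invertible at every $\lambda\in\R$. If $B(\lambda)\xi=0$, then $y=\xi^\top\Phi_{-\I}$ and $y^*$ are orthogonal to $\theta_\lambda$ and $\phi_\lambda$ on $[\alpha,\beta)$. By \eqref{eq:lagrange}, their Wronskians with $\theta_\lambda$ and $\phi_\lambda$ take the same values at $\alpha$ and $\beta$. By \eqref{eq:pluecker} so does $W(y,y^*)$, whence $\int_\alpha^\beta|y|^2d\varrho=0$ and $\xi=0$.

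Let $N$ be the matrix-valued measure with entries $N_{jk}=E_{e_k,e_j}$ and define
\[
 d\Omega=(B^{-1})^*\,dN\,B^{-1},\qquad \G g=\sum_{k=1}^2(B^{-1}g)_k(S)\,e_k
\]
for bounded Borel functions $g$ with compact support. By the spectral theorem, $\|\G g\|^2=\int g^*d\Omega\,g$, so $\G$ extends to an isometry from $L^2(\Omega)$ into $\D$ satisfying \eqref{eq:intertwine}.

Let $f\in L^2_c(\varrho)$, $F=B^{-1}\hat f$ and $\lambda\in\R$. Then $h=f-F_1(\lambda)e_1-F_2(\lambda)e_2$ satisfies $\hat h(\lambda)=0$. Thus the solution from Lemma~\ref{lem:voc} has compact support, and $h\in\ran(S-\lambda)$. Lemma~\ref{lem:krein} gives $\G(\indik_J\hat f)=E(J)f$, and all claims about $\F=\G^{-1}$ follow as in the first step of the proof of Theorem~\ref{thm:main}.

It remains to identify $\Omega$. Let $u$ represent $R_zf$. By \eqref{eq:lagrange} and Lemma~\ref{lem:bc} we have $W(u,\psi_-)(x)=\int_a^x\psi_-f\,d\varrho$ and $W(\psi_+,u)(x)=\int_x^b\psi_+f\,d\varrho$. Hence \eqref{eq:cramer} and $\det(v_+,v_-)=1$ give
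\begin{align*}
 u(x)&=\psi_+(x)\int_a^x\psi_-f\,d\varrho+\psi_-(x)\int_x^b\psi_+f\,d\varrho\\
 &=\Phi_z(x)^\top M(z)\hat f(z)+\frac12\int_a^b\sgn(x-t)\det\bigl(\Phi_z(x),\Phi_z(t)\bigr)f(t)\,d\varrho(t).
\end{align*}
Take $f=e_k$ and form the scalar product with $e_j$. The last term contributes an entire function of $z$, as in Lemma~\ref{lem:entire}. Therefore
\[
 M(z)=\bigl(B(z^*)^{-1}\bigr)^*\int_\R\frac{dN(\lambda)}{\lambda-z}\,B(z)^{-1}+r(z)
\]
with $r$ analytic near $\R$. Each entry of the first term is a sum of expressions $q(z)\int(\lambda-z)^{-1}dN_{jk}(\lambda)$ with $q$ analytic near $\R$. Splitting them as in \eqref{eq:diff} shows that $M(z)-\int_J(\lambda-z)^{-1}d\Omega(\lambda)$ continues analytically across each bounded open interval $J$, and it is Hermitian on $J$ because $M(z^*)=M(z)^*$. The classical inversion formula, applied to the measures $\indik_J\,\xi^*\Omega\xi$ with $\xi\in\C^2$, completes the proof.
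\end{proof}

\end{document}
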